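\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{stat}{Statement}
\newtheorem{thm}[stat]{Theorem}
\newtheorem{prop}[stat]{Proposition}
\newtheorem{cor}[stat]{Corollary}
\newtheorem{lemma}[stat]{Lemma}

\parskip\smallskipamount

\begin{document}

\title{A short proof of convergence to the Stable Web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove, in its original topology, the theorem of Mountford, Ravishankar and Valle that aged coalescing heavy-tailed random walks converge to the stable web. A union bound over dyadic grids replaces both the density estimates and the compactness criteria of the earlier proofs.
\end{abstract}

\maketitle

\section{\Large\bf Introduction}

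Coalescing Brownian motions issued from all points of the line go back to Arratia \cite{A}. Fontes, Isopi, Newman and Ravishankar \cite{FINR} treated the paths issued from all points of space-time as one random compact set, the Brownian Web, and identified it as the diffusive limit of coalescing simple random walks. Walks whose paths may cross were handled by Newman, Ravishankar and Sun \cite{NRS} under a moment condition, and by Berestycki, Garban and Sen \cite{BGS} in a different topology.

For stable processes of index $\alpha\in(1,2)$, Evans, Morris and Sen \cite{EMS} showed that coalescence makes the system locally finite at once. Some very young paths always make large jumps, so the topology of \cite{FINR} is not available. Mountford, Ravishankar and Valle \cite{MRV} therefore gave each path an age and introduced a metric which discounts young paths. In this setting they constructed the Stable Web and proved that it is the scaling limit of coalescing walks with symmetric heavy-tailed steps. Their proof bounds the density of particles by the method of Bramson and Griffeath \cite{BG}, describes compact sets of path collections by nine conditions, verifies these for the web and for the walks, and then approximates both by a finite skeleton. Mountford and Ravishankar \cite{MR} later reduced the list to five conditions by changing the metric, and included $\alpha=2$. Their proof still rests on density estimates and a compactness criterion.

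In this note we prove the theorem of \cite{MRV}, for the original metric, with neither ingredient (Theorem \ref{main}). A given path meets a path from the grid of mesh $2^{-k}$ within time about $k^22^{-k}$, outside probability $2^{-k^2}$. This is small enough for a union bound over the next finer grid. So every path passes from grid to coarser grid, and after a short total time it has joined one of finitely many paths (Proposition \ref{net}). That single statement gives local finiteness, finiteness of the ages and the skeleton approximation. The rest is a pathwise argument, in which the discontinuities of the metric's cutoffs have to be examined for the limit only. We do not treat the metric of \cite{MR}.

Catching a path by repeated trials from a grid is an idea of \cite{MRV}, as is the use of Green functions for meeting times. The descent through finer and finer grids is modelled on Schramm's finiteness theorem for uniform spanning trees \cite[Theorem 11.1]{S}. A different multiscale argument for coalescing walks, based on density bounds, appears in \cite{BMSV}. Our treatment of finitely many paths is of the usual kind (compare \cite{NRS,BGS}), and the countability of exceptional cutoff levels is also exploited in \cite{MR}. No result of these papers is used below, apart from the standard construction of countably many coalescing paths.

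\section{\Large\bf The Age Process}\label{sec:age}

Fix $\alpha\in(1,2)$ and a symmetric probability $p$ on $\IZ$ such that $|x|^{1+\alpha}p(x)$ has a limit in $(0,\infty)$ as $|x|\to\infty$. Then $\psi(u)=\sum_xp(x)(1-\cos ux)$ satisfies $\psi(u)\sim c|u|^\alpha$ as $u\to0$, for some $c>0$. For an integer $n\ge1$, let $\xi^n$ be the walk on $n^{-1/\alpha}\IZ$ which jumps by $n^{-1/\alpha}x$ at rate $np(x)$. Its characteristic exponent $\psi_n(u)=n\psi(n^{-1/\alpha}u)$ tends to $\psi_\infty(u)=c|u|^\alpha$, the exponent of a stable process $\xi^\infty$. Hence $\xi^n$ converges in law to $\xi^\infty$ in the Skorohod $J_1$ topology \cite[Corollary VII.3.6]{JS}.

We treat all $n\le\infty$ together. Constants $C$ depend only on $p$, and constants $C_N$ also on $N$. Since $p$ charges two consecutive integers, $\psi$ has no zero on $0<|u|\le\pi$. Therefore $\psi_n(u)\le C|u|^\alpha$ for all $u$, and $\psi_n(u)\ge|u|^\alpha/C$ for $|u|\le\pi n^{1/\alpha}$.

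\begin{lemma}\label{est}
For all $n\le\infty$ and $r,t>0$:
\begin{enumerate}
\item[(i)] $P(\sup_{s\le t}|\xi^n_s-\xi^n_0|>r)\le Ctr^{-\alpha}$;
\item[(ii)] two independent copies of $\xi^n$ started at distance at most $r$ fail to meet within time $t$ with probability at most $C(r^\alpha/t)^{1-1/\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Etemadi's maximal inequality and the bound
$$
P(|\xi^n_t-\xi^n_0|>r)\le\frac r2\int_{|u|\le2/r}|1-e^{-t\psi_n(u)}|\,du\le Ctr^{-\alpha}.
$$
For (ii), let $x\ne0$ be the initial difference and $\sigma$ the meeting time. If $t<1/n$ then $|x|^\alpha/t\ge1$ and there is nothing to prove, so let $t\ge1/n$. By Fourier inversion, the $1/t$-resolvent density of the difference process is proportional to
$$
g(x)=\int_{|u|\le\pi n^{1/\alpha}}\frac{\cos ux}{1/t+2\psi_n(u)}\,du .
$$
We have $Ee^{-\sigma/t}=g(x)/g(0)$. For $n<\infty$ this is the strong Markov property. For $n=\infty$ it is the hitting formula for a L\'evy process with a bounded continuous resolvent density \cite[Section II.5]{Be}. Now
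$$
g(0)-g(x)\le C\int_{-\infty}^{\infty}\frac{1-\cos ux}{|u|^\alpha}\,du\le C|x|^{\alpha-1},
$$
while the range $|u|\le t^{-1/\alpha}$ gives $g(0)\ge t^{1-1/\alpha}/C$. Finally, $P(\sigma>t)\le2E(1-e^{-\sigma/t})$.
\end{proof}

Let $D$ be the set of dyadic rationals. For $z=(x_z,s_z)\in D^2$, let $z^n=(x^n_z,s^n_z)$ be obtained by rounding both coordinates up to the lattice $n^{-1/\alpha}\IZ\times n^{-1}\IZ$, and put $z^\infty=z$. Every lattice point is of the form $z^n$, so all our systems can be indexed by $D^2$.

The \emph{$n$th system} is built in the usual way \cite{FINR,EMS}. Enumerate $D^2$, and attach to each $z$ an independent copy $X^n_z$ of $\xi^n$ started from $x^n_z$ at time $s^n_z$. The path $\gamma^n_z$ follows $X^n_z$ until it first meets a path which comes earlier in the enumeration, and follows that path afterwards. The law of the system does not depend on the enumeration. Given the $\sigma$-field $\cF_t$ generated by all paths up to time $t$, any finitely many paths continue as copies of $\xi^n$ which are independent until they meet. For $F\subset D^2$, an \emph{$F$-path} is a path $\gamma^n_w$ with $w\in F$.

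Let $\tau^n_{zw}$ be the first meeting time of $\gamma^n_z$ and $\gamma^n_w$, with $\tau^n_{zz}=s^n_z$. It is finite by Lemma \ref{est}(ii). Since paths stay together once they have met,
\begin{equation}\label{ultra}
\tau^n_{zv}<\tau^n_{zw}\quad\Longrightarrow\quad\tau^n_{vw}=\tau^n_{zw}.
\end{equation}
The \emph{birth time} and the \emph{age} of $\gamma^n_z$ at time $t\ge s^n_z$ are
$$
\beta^n_z(t)=\inf\{s^n_w:\tau^n_{zw}\le t\},\qquad a^n_z(t)=t-\beta^n_z(t).
$$
We shall see that ages are finite and cadlag. They are strictly increasing, and two paths have the same age from the time they meet. The collection of all paths with their ages is denoted by $\cW_n$ if $n<\infty$. For $n=\infty$ it is denoted by $\cX$ and called the \emph{stable web}. These are the objects of \cite{MRV}.

Put $\Lambda_k=(2^{-k}\IZ)^2$, $\ell_k=(k^2+2)2^{-k}$ and, for integers $N\ge1$, $S_N=[-N,N]^2$. A path $\gamma$ \emph{visits} a set at time $t$ if $(\gamma(t),t)$ belongs to it.

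\begin{lemma}\label{catch}
There is $k_0$ with the following property. Let $k\ge k_0$, $n\le\infty$ and $b\ge s^n_z$, with $b\in n^{-1}\IZ$ if $n<\infty$. Outside probability $2^{-k^2}$, there is $w\in\Lambda_k$ with $s^n_w\ge b$ and $\tau^n_{zw}\le b+\ell_k$.
\end{lemma}

\begin{proof}
Put $h=2^{-k}$. If $h\le1/n$, then every lattice point, in particular $(\gamma^n_z(b),b)$, equals $w^n$ for some $w\in\Lambda_k$.

Otherwise let $q_0<q_1<\cdots$ be the points of $h\IZ\cap[b,\infty)$, rounded up to $n^{-1}\IZ$ if $n<\infty$. Then $q_{i+1}-q_i\ge h/2$ and $q_{k^2}\le b+\ell_k$. At time $q_i$ a $\Lambda_k$-path starts within distance $h$ of $\gamma^n_z(q_i)$: round this position down to $h\IZ$, and note that rounding back up to the lattice only brings it closer. Given $\cF_{q_i}$, the two paths fail to meet by time $q_{i+1}$ with probability at most $C(2h^{\alpha-1})^{1-1/\alpha}$. This is at most $1/2$ for $k\ge k_0$, and there are $k^2$ trials.
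\end{proof}

The next lemma is the main step.

\begin{lemma}\label{chain}
Given $N$ and $\epsilon,\eta>0$, there is a finite $F\subset D^2$ such that for each $n\le\infty$ the following holds outside probability $\eta$. For every $z$, with $b=s^n_z\vee(-N)$, if $\gamma^n_z$ visits $S_N$ at a time $\ge b+\epsilon$, then it meets an $F$-path by time $b+\epsilon$.

For $n=\infty$, this remains true with the same $F$ when countably many further starting points are added to the system.
\end{lemma}

\begin{proof}
Call $w\in D^2$ a \emph{visitor} if $|s^n_w|\le N$ and $\gamma^n_w$ visits $S_N$. By Lemma \ref{est}(i) this has probability at most $C_N(1+|x_w|)^{-\alpha}$. Call a visitor $w\in\Lambda_{k+1}$ \emph{$k$-bad} if the conclusion of Lemma \ref{catch} fails for the path $\gamma^n_w$, the time $s^n_w$ and the grid $\Lambda_k$. For $k\ge k_0$, the expected number of $k$-bad visitors is at most
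$$
C_N\,2^k\sum_{x\in2^{-k-1}\IZ}\min\big\{2^{-k^2},(1+|x|)^{-\alpha}\big\}\le C_N\,4^k\,2^{-(1-1/\alpha)k^2}.
$$
Choose $K\ge k_0$ so that these bounds, summed over $k\ge K$, give at most $\eta/2$, and so that $\sum_{k\ge K}\ell_k\le\epsilon$. Since $\alpha>1$, we can then choose $R$ so that the expected number of visitors $w\in\Lambda_K$ with $|x_w|>R$ is at most $\eta/2$. Put $F=\Lambda_K\cap([-R,R]\times[-N-1,N])$, which does not depend on $n$. Outside probability $\eta$, there is no $k$-bad visitor for any $k\ge K$, and all visitors in $\Lambda_K$ belong to $F$.

By Lemma \ref{catch} and Borel--Cantelli, almost surely every $z$, dyadic or not, admits $m\ge K$ and $w_m\in\Lambda_m$ with $s^n_{w_m}\ge b$ and $\tau^n_{zw_m}\le b+\ell_m$. Suppose that $\gamma^n_z$ visits $S_N$ at a time $\ge b+\epsilon$. Then $w_m$ is a visitor. If $m>K$, it is not $(m-1)$-bad, so there is $w_{m-1}\in\Lambda_{m-1}$ with $s^n_{w_{m-1}}\ge b$ and $\tau^n_{zw_{m-1}}\le b+\ell_m+\ell_{m-1}$. This is again a visitor. Continuing, we reach a visitor $w_K\in\Lambda_K$ with $\tau^n_{zw_K}\le b+\epsilon$, and $w_K\in F$.
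\end{proof}

Call a finite set $F\subset D^2$ an \emph{$(N,\epsilon)$-net} for the $n$th system if every path $\gamma^n_z$ which visits $S_N$ at a time $\ge s^n_z+\epsilon$ meets an $F$-path by time $s^n_z+\epsilon$. The property is preserved when $F$ or $\epsilon$ is increased, or $N$ is decreased.

\begin{prop}\label{net}
Given $N$ and $\epsilon,\eta>0$, there is a finite $F$ which, for each $n\le\infty$, is an $(N,\epsilon)$-net for the $n$th system outside probability $\eta$.
\end{prop}

\begin{proof}
For an integer $T\ge N$, let $O_T$ be the event that some path started by time $-T$ visits $S_N$. Off $O_T$, the set given by Lemma \ref{chain} with $T$ in place of $N$ is an $(N,\epsilon)$-net. So it suffices to show that $P(O_T)\to0$ as $T\to\infty$, uniformly in $n$.

Divide time by $T$ and space by $T^{1/\alpha}$. For $n<\infty$ this turns the $n$th system into the $nT$th. For $n=\infty$ it gives coalescing stable paths from another countable set, to which we add the paths from $D^2$. The event $O_T$ now says that a path started by time $-1$ visits a box $Q_T$, which shrinks to the origin as $T\to\infty$.

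Take $F'$ from Lemma \ref{chain} with parameters $1$, $1/2$ and $\eta'$. For large $T$ and outside probability $\eta'$, the event $O_T$ implies that $\gamma^{nT}_w$ visits $Q_T$ for some $w\in F'$ with $s_w\le-1/2$. For each such $w$, the probability of this tends to zero uniformly in $n$. Indeed $nT\ge T$, the path $\gamma^m_w$ converges in law to $\gamma^\infty_w$ as $m\to\infty$, and the limit is almost surely continuous and nonzero at time $0$. As $\eta'$ is arbitrary, we are done.
\end{proof}

In particular each system almost surely has $(N,\epsilon)$-nets for all $N$ and $\epsilon$. The next two statements are deterministic. They concern any one system, and we drop its index $n$.

\begin{lemma}\label{anc}
Let $F$ be an $(N,\epsilon)$-net. Suppose that $a_z(t)>\epsilon$ and that $\gamma_z$ visits $S_N$ at a time $\ge t$. Then there is $w\in F$ such that $\tau_{zw}\le t$, $s_w\le\beta_z(t)+\epsilon$, and
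$$
\beta_w(t')=\beta_z(t)\quad\text{for }\ \beta_z(t)+\epsilon<t'\le t .
$$
\end{lemma}

\begin{proof}
Take $v_i$ with $\tau_{zv_i}\le t$, $s_{v_i}<t-\epsilon$ and $s_{v_i}\to\beta_z(t)$. Each $\gamma_{v_i}$ shares the visit of $\gamma_z$ to $S_N$, so it meets an $F$-path by time $s_{v_i}+\epsilon$. One $w\in F$ serves for infinitely many $i$. For these $i$ we have $\tau_{zw}\le t$, $s_w\le s_{v_i}+\epsilon$, and $\beta_z(t)\le\beta_w(t')\le s_{v_i}$ whenever $s_{v_i}+\epsilon\le t'\le t$. Let $i\to\infty$.
\end{proof}

\begin{cor}\label{ages}
Let $F\ni z$ be an $(N,\epsilon)$-net, and suppose that $\gamma_z$ visits $S_N$ at time $t_1$.
\begin{enumerate}
\item[(i)] For $s_z\le t\le t_1$ we have $\beta_z(t)\le\min\{s_w:w\in F,\ \tau_{zw}\le t\}\le\beta_z(t)+\epsilon$.
\item[(ii)] On $(s_z+\epsilon,t_1]$, $\beta_z$ is a step function which can jump only at the times $\tau_{zw}$, $w\in F$.
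\end{enumerate}
In particular ages are almost surely finite and cadlag.
\end{cor}

\begin{proof}
For (i), use Lemma \ref{anc} if $a_z(t)>\epsilon$, and use $w=z$ otherwise. For (ii), let $s_z+\epsilon<t'<t\le t_1$, and take $w$ from Lemma \ref{anc}. If $\tau_{zw}\notin(t',t]$, then $\beta_z(t')=\beta_w(t')=\beta_z(t)$. Finally, (i) shows that $\beta_z$ is a locally uniform limit of cadlag step functions.
\end{proof}

\section{\Large\bf Topology}\label{sec:top}

We recall the metric of \cite{MRV}. Let $G$ be the set of \emph{aged paths} $(b,\gamma,a)$, where $\gamma$ and $a\ge0$ are cadlag on $[b,\infty)$ and $a(t)-t$ is nondecreasing. We often write just $\gamma$ for the triple. There are two cutoffs.

For $\delta>0$ let $A=\inf\{t:a(t)\ge\delta\}$. If $a(A)=\delta$, then $\Phi_\delta\gamma$ is the restriction of the aged path to $[A,\infty)$. If $a(A)>\delta$, the path is \emph{suppressed} and $\Phi_\delta\gamma=\emptyset$.

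For an integer $N\ge1$ let $e=\inf\{t>b\vee(-N):|\gamma(t)|\le N\}$. If $e<N$, then $\Psi_N\gamma$ is the restriction of the aged path to $[e,N]$, with $\gamma$ replaced by $(\gamma\wedge N)\vee(-N)$. Otherwise $\Psi_N\gamma=\emptyset$. We put $\Psi_N\emptyset=\emptyset$ and $\Pi_N=\Psi_N\circ\Phi_{2^{-N}}$.

For cadlag $f_i$ on $[e_i,N]$, let
$$
d(f_1,f_2)=|e_1-e_2|+\inf_g\Big[\sup_t\big|(f_1(t),t)-(f_2(g(t)),g(t))\big|\wedge1+\sup_t|\log g'(t)|\Big],
$$
where $g$ ranges over the piecewise differentiable increasing homeomorphisms from $[e_1,N]$ to $[e_2,N]$. For aged paths, $d$ is the larger of the distance between the positions and the distance between the ages, and $\emptyset$ is at distance $1$ from every other path. On $G$ we use
$$
\rho(\gamma,\gamma')=\sum_{N\ge1}2^{-N}\big(1\wedge d(\Pi_N\gamma,\Pi_N\gamma')\big),
$$
identifying paths at distance zero. Let $H$ be the space of closed subsets of $G$ with the associated Hausdorff metric, also written $\rho$. Collections of paths are identified with their closures.

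{\it Remark:} We have tidied three details, none of which affects the theorem. The slope term in \cite{MRV} is $|g'-1|$; using $|\log g'|$ makes $d$ symmetric and changes $\rho$ by at most a constant factor. Paths in \cite{MRV} live on open intervals; this changes the ambient space but not the Hausdorff distances between our collections. If $\Psi_N$ is taken to truncate ages as well, distances only decrease.

We shall use one standard property of $J_1$ convergence.
\begin{enumerate}
\item[(R)] Let $e<N$ and $e_n\to e$. Suppose that $\lambda_n\to\mathrm{id}$ and $f_n\circ\lambda_n\to f$ uniformly on a neighbourhood of $[e,N]$, for increasing homeomorphisms $\lambda_n$. Suppose that $f$ is continuous at $N$, and that either $f$ is continuous at $e$ or $e_n=\lambda_n(e)$. Then $d(f_n|_{[e_n,N]},f|_{[e,N]})\to0$.
\end{enumerate}
Indeed, $\lambda_n$ can be altered near the continuity points so that it maps $[e,N]$ onto $[e_n,N]$. Controlling the slope in addition does not change the topology \cite[Theorem 12.1]{Bi}.

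Given an integer $L$, the \emph{profile} of an aged path is $(\Pi_1\gamma,\dots,\Pi_L\gamma)$. Its \emph{rank} is the largest $j\le L$ with $\Pi_j\gamma\ne\emptyset$, or $0$ if there is none. Two paths with the same profile are within distance $2^{-L}$.

\begin{lemma}\label{profile}
Let $F$ be an $(L,2^{-L-1})$-net for the $n$th system. If $\gamma^n_z$ has rank $j\ge1$, there is $w\in F$ with $\Pi_N\gamma^n_w=\Pi_N\gamma^n_z$ for all $N\le j$.
\end{lemma}

\begin{proof}
There is a time $u$ with $a^n_z(u)=2^{-j}$, and $\gamma^n_z$ visits $S_j$ at a time $\ge u$. Lemma \ref{anc} gives $w\in F$ with $\tau^n_{zw}\le u$. The two aged paths agree from time $u$ on, and before $u$ both ages are less than $2^{-j}$.
\end{proof}

\begin{prop}\label{exists}
Each of $\cX$ and $\cW_n$ almost surely has finitely many profiles for every $L$. Each is a random element of $H$ with a tight law.
\end{prop}

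\begin{proof}
A profile of positive rank is determined by the pair $(w,j)$ of Lemma \ref{profile}. So the collection is totally bounded, and is the limit in $H$ of the finite collections formed by its first $k$ aged paths. Since $G$ is separable, these are random elements of a fixed separable subspace of $H$, and the same holds for their limit. The collection is thus a measurable function of the family of paths, which takes values in a Polish space. By Lusin's theorem \cite[Theorem 7.5.2]{Du}, this function is continuous on compact sets of probability arbitrarily close to one. The images of these sets are compact.
\end{proof}

{\it Remark:} The difference of two independent copies of a process is always symmetric, and we have used no other symmetry of $\xi^\infty$. So $\cX$ is constructed for every strictly stable process of index $\alpha\in(1,2)$.

From now on, a symbol without superscript refers to $n=\infty$. The cutoffs are discontinuous, and we check that the web avoids their discontinuities. The main tool is the following observation.
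\begin{enumerate}
\item[(P)] Let $U,V$ be stable paths from distinct space-time points, and let $\theta$ be a random time such that $V$ is independent of $(U,\theta)$. Then almost surely $U$ and $V$ are not at the same place at time $\theta$.
\end{enumerate}
To see this, condition on $(U,\theta)$. After its starting time $V$ has a density, and $U$ almost surely misses the starting point of $V$.

Call a time $t$ \emph{special} if it is an integer, or if $a_w(t)$ or $a_w(t-)$ equals $2^{-N}$ for some $w$ and $N$.

\begin{lemma}\label{generic}
Almost surely, for all distinct $z,v,w\in D^2$ and all $N$:
\begin{enumerate}
\item[(i)] $\tau_{zw}>s_z\vee s_w$, and $\tau_{zw}$ is neither a jump time of $\gamma_z$ nor of the form $\inf\{t>q:|\gamma_z(t)|\le N\}$ with $q\ge s_z$ rational. If $\tau_{zv}=\tau_{zw}$, then $\tau_{vw}<\tau_{zw}$.
\item[(ii)] If $t>s_z$ is special, then $\gamma_z$ is continuous at $t$, $\gamma_z(t)\notin\IZ$ and $t\ne\tau_{zw}$.
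\item[(iii)] On $(s_z,\infty)$, no integer is an endpoint of a jump of $\gamma_z$ or a local extreme value of $\gamma_z$.
\item[(iv)] If $s_z\le N$, then $a_z(N)\ne2^{-N}$.
\item[(v)] For each nonempty open interval $I\subset(s_w,\infty)$, there is $y\in D^2$ with $s_y\in I$ and $\tau_{yw}\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Enumerate $z$ first and $w$ second, and apply (P) to $\gamma_z$ and $X_w$ at each of the countably many times listed. For the last claim enumerate $z,v,w$ in this order. If $\tau_{zv}=\tau_{zw}\le\tau_{vw}$, then $X_w$ and $\gamma_z$ agree at time $\tau_{zv}$, which (P) excludes.

(ii) For a fixed time $t$ the claim follows from (P), since a stable process has densities and no fixed discontinuity. A special time which is not an integer has the form $\theta=\beta_y(q)+2^{-N}$, with $y\in D^2$ and a rational $q\in[s_y,\theta)$. This follows from Corollary \ref{ages}(ii) if $2^{-N}$ is the left limit of an age, and from Lemma \ref{anc} if it is the value of an age. There are countably many triples $(y,q,N)$. Conditionally on $\cF_q$, on the event $\theta>q$, the time $\theta$ is a fixed future time.

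(iii) Fix a rational $q>s_z$. The path $\gamma_z(\cdot)-\gamma_z(q)$ on $(q,\infty)$ has countably many jump endpoints. It also has countably many local extreme values, as each is a supremum or infimum over a rational interval. These numbers are independent of $\gamma_z(q)$, which has a density.

(iv) Fix an integer $R\ge1$. For $t\in D$, let $E_t$ be the event that some path is in $[-R,R]$ at time $t$ with age exactly $2^{-N}$. By invariance under dyadic time shifts, $P(E_t)$ does not depend on $t$. Let $F$ be an $(R,2^{-N-1})$-net. If $E_t$ occurs with $t\in[0,1]$, then by Lemma \ref{anc} some $F$-path has age $2^{-N}$ at time $t$. Ages are strictly increasing, so this happens for finitely many $t$. Hence $P(E_{2^{-i}})\to0$ as $i\to\infty$, and so $P(E_t)=0$.

(v) It suffices to treat rational intervals. Fix a dyadic $q\in I$. By Lemma \ref{est}(ii), a path started at time $q$ from a dyadic site within distance $r$ of $\gamma_w(q)$ meets $\gamma_w$ during $I$ with probability tending to one as $r\to0$.
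\end{proof}

The Hausdorff metric requires us to match all the cutoffs of a path simultaneously. For this we need a converse to Lemma \ref{profile}.

\begin{lemma}\label{converse}
Almost surely, if $j\le L$ and $\Pi_j\gamma_w\ne\emptyset$, then $\cX$ contains a path with profile $(\Pi_1\gamma_w,\dots,\Pi_j\gamma_w,\emptyset,\dots,\emptyset)$.
\end{lemma}

\begin{proof}
Let $F$ be an $(L,2^{-L-1})$-net, and let $a_w(u)=2^{-j}$. The time $u$ is special, so $a_w$ is continuous at $u$ by Lemma \ref{generic}(ii) and Corollary \ref{ages}(ii). Choose an open interval $I$ with right endpoint $u$, on which $a_w>2^{-j-1}$, and which contains no $\tau_{vw}$ with $v\in F$. By Lemma \ref{generic}(v) there is $y$ with $\tau_{yw}\in I$.

Suppose that $a_y(t)\ge2^{-L}$ for some $t<\tau_{yw}$. Lemma \ref{anc} then gives $v\in F$ with $\tau_{yv}\le t$. By \eqref{ultra}, $\tau_{vw}=\tau_{yw}\in I$, a contradiction. So $a_y<2^{-L}$ before $\tau_{yw}$, while $a_y(\tau_{yw})\in(2^{-j-1},2^{-j})$. Hence $\Phi_{2^{-N}}\gamma_y$ is $\emptyset$ for $j<N\le L$, and equals $\Phi_{2^{-N}}\gamma_w$ for $N\le j$.
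\end{proof}

\section{\Large\bf Convergence in Distribution}

We can now state the result of \cite{MRV}.

\begin{thm}\label{main}
Let $\alpha\in(1,2)$, and let $p$ be a symmetric probability on $\IZ$ such that $|x|^{1+\alpha}p(x)$ has a limit in $(0,\infty)$. Then $\cW_n$ converges in distribution to $\cX$ in $(H,\rho)$.
\end{thm}

We begin with finitely many paths. In statements about $J_1$ convergence, a path started from $z^n$ is extended as a constant to $[s_z,s^n_z]$.

\begin{lemma}\label{two}
Let $z\ne w$. For $n\le\infty$, let $U^n,V^n$ be copies of $\xi^n$ started from $z^n,w^n$, which move independently up to their first meeting time $\sigma^n$. If $U^n\to U$ and $V^n\to V$ in probability for $J_1$, then $\sigma^n\to\sigma$ in probability.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that the paths converge almost surely. Let $\sigma^n_r$ be the first time at which both have started and $|U^n-V^n|\le r$. By the strong Markov property and Lemma \ref{est}(ii),
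\begin{equation}\label{near}
P(\sigma^n>\sigma^n_r+t)\le C(r^\alpha/t)^{1-1/\alpha},\qquad n\le\infty .
\end{equation}
In particular $\sigma_r\uparrow\sigma$ almost surely as $r\downarrow0$. Before $\sigma$ the paths $U,V$ have no common jump, so there $U^n-V^n\to U-V$ for $J_1$. This gives $\liminf_n\sigma^n\ge\sigma_r$ for every $r$, hence $\liminf_n\sigma^n\ge\sigma$. On the other hand, $|U-V|<r$ at the common continuity points just after $\sigma$, so $\limsup_n\sigma^n_r\le\sigma$. Now \eqref{near} gives the upper bound.
\end{proof}

\begin{prop}\label{coupling}
Every subsequence of the integers has a further subsequence along which the systems can be realized on one probability space so that, almost surely:
\begin{enumerate}
\item[(A)] $\gamma^n_z\to\gamma_z$ for $J_1$ and $\tau^n_{zw}\to\tau_{zw}$, for all $z,w\in D^2$;
\item[(B)] for all $N$ and $\epsilon$, one finite set is an $(N,\epsilon)$-net for all these systems and for the limit.
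\end{enumerate}
\end{prop}

\begin{proof}
First couple the independent paths so that $X^n_z\to X_z$ almost surely for each $z$. We show by induction along the enumeration that $\gamma^n_z\to\gamma_z$ in probability. By Lemma \ref{two}, the first meeting time of $X^n_z$ with each earlier path converges in probability, and so does the minimum $\sigma^n$ of these times. Pass to a subsequence on which all this holds almost surely. If $\gamma^n_w$ is the path met at time $\sigma^n$ for infinitely many $n$, then $X_z$ meets $\gamma_w$ at the limiting time $\sigma$, and $\gamma_z=\gamma_w$ from then on. By (P), both $X_z$ and $\gamma_w$ are continuous at $\sigma$. So the concatenated paths converge, which completes the induction. A second use of Lemma \ref{two} gives $\tau^n_{zw}\to\tau_{zw}$ in probability.

Thus the family $Y_n$ of all paths and meeting times converges in law in a countable product of Polish spaces. Let $K^n_i$ be the least $k$ such that the first $k$ points of $D^2$ form an $(i,1/i)$-net for the $n$th system. By Proposition \ref{net}, $(K^n_i)_n$ is tight for each $i$. So $(Y_n,(K^n_i)_{i\ge1})$ converges in law along a further subsequence. By Skorohod's representation theorem we may take this convergence to be almost sure. Then (A) holds, and each sequence $(K^n_i)_n$ is bounded. Since also $K^\infty_i<\infty$, we get (B).
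\end{proof}

Fix a realization for which (A), (B) and the almost sure statements of Section \ref{sec:top} hold. The remaining arguments are deterministic.

\begin{prop}\label{single}
For all $z$ and $N$, $d(\Pi_N\gamma^n_z,\Pi_N\gamma_z)\to0$. Consequently $\rho(\gamma^n_z,\gamma_z)\to0$.
\end{prop}

\begin{proof}
Put $\delta=2^{-N}$, and call a time \emph{quiet} if it is none of the $\tau_{zw}$. By (A), the paths $\gamma^n_z$ are locally bounded uniformly in $n$. So by (B), Corollary \ref{ages} applies up to any time and with any $\epsilon$, with a net which does not depend on $n$.

{\it The ages.} By Corollary \ref{ages}(i) and (A), $\beta^n_z(t)\to\beta_z(t)$ at every quiet $t>s_z$. By Lemma \ref{generic}(i), $a_z(s_z)=0$. Choose quiet times $t_0>s_z$ with $a_z(t_0)<\delta$, and $t_1>N\vee(s_z+\delta)$. By Corollary \ref{ages}(ii) there is a finite $F$ such that, for large $n\le\infty$, $\beta^n_z$ is a step function on $[t_0,t_1]$ which can jump only at the times $\tau^n_{zw}$, $w\in F$. These times converge. If two of them have the same limit, they are equal for large $n$, by the last claim of Lemma \ref{generic}(i) and \eqref{ultra}. So on $[t_0,t_1]$ the functions $\beta^n_z$ are constant between a fixed number of division points, which converge to distinct limits, and the constant values converge too. In particular $a^n_z\to a_z$ for $J_1$ on $[t_0,t_1]$.

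{\it The cutoff in age.} Let $A^n=\inf\{t:a^n_z(t)\ge\delta\}$, so that $A\in(t_0,t_1)$. If $A$ is not quiet, it is not special, by Lemma \ref{generic}(ii). Then $a_z(A-)<\delta<a_z(A)$, and $a^n_z$ also jumps over $\delta$ for large $n$. Both paths are suppressed and we are done.

If $A$ is quiet, then for large $n\le\infty$ the functions $\beta^n_z$ are constant on a fixed neighbourhood of $A$. Hence $a^n_z(A^n)=\delta$ and $A^n\to A$, and neither path is suppressed. Put $B^n=A^n\vee(-N)$. Then $B^n\to B$, the time $B$ is special, and $B\ne N$ by Lemma \ref{generic}(iv). If $B>N$, both projections are empty for large $n$. So assume that $B<N$.

{\it The cutoff in space.} Let $e^n=\inf\{t>B^n:|\gamma^n_z(t)|\le N\}$. Take time changes $\lambda_n\to\mathrm{id}$ with $\gamma^n_z\circ\lambda_n\to\gamma_z$ locally uniformly. By Lemma \ref{generic}(ii), at each of the times $B$ and $N$ the path $\gamma_z$ is continuous and different from $\pm N$, and both times are quiet. If $|\gamma_z(B)|<N$, then $e=B$, and $e^n=B^n$ for large $n$.

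If $|\gamma_z(B)|>N$, then $e>B$, and $e\ne N$ by what was just said. By Lemma \ref{generic}(iii), $\inf_{[B,t]}|\gamma_z|>N$ for each $t\in[B,e)$. So $\liminf e^n\ge e$, and if $e>N$ both projections are empty for large $n$. If $e<N$, then $e$ is quiet by Lemma \ref{generic}(i), and Lemma \ref{generic}(iii) leaves two possibilities.
\begin{itemize}
\item $\gamma_z$ jumps at $e$, and $|\gamma_z(e-)|>N>|\gamma_z(e)|$. Then $e^n=\lambda_n(e)$ for large $n$.
\item $\gamma_z$ is continuous at $e$, and takes values in $(-N,N)$ arbitrarily soon after $e$. Then $e^n\to e$.
\end{itemize}
Thus, whenever $e<N$, property (R) applies to the positions. It also applies to the ages, since $e$ and $N$ are quiet. Truncating positions to $[-N,N]$ does not increase $d$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{coupling}, it suffices to show that $\rho(\cW_n,\cX)\to0$ for the realization fixed above. Fix $L$.

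By Proposition \ref{exists}, there is a finite $F'\subset D^2$ such that the $F'$-paths exhibit all the profiles of $\cX$. So every path of $\cX$ is within $2^{-L}+\max_{z\in F'}\rho(\gamma^n_z,\gamma_z)$ of a path of $\cW_n$.

Conversely, let $F$ be an $(L,2^{-L-1})$-net for all the systems. By Proposition \ref{single}, for large $n$ and all $w\in F$ and $j\le L$, the projection $\Pi_j\gamma^n_w$ is empty if and only if $\Pi_j\gamma_w$ is. Consider a path of $\cW_n$. If its rank is $0$, it has the profile of any path of $\cX$ started after time $L$. If its rank is $j\ge1$, then by Lemma \ref{profile} its profile is $(\Pi_1\gamma^n_w,\dots,\Pi_j\gamma^n_w,\emptyset,\dots,\emptyset)$ for some $w\in F$, and $\Pi_j\gamma_w\ne\emptyset$. Lemma \ref{converse} then gives a path of $\cX$ within $2^{-L}+\rho(\gamma^n_w,\gamma_w)$ of it.

Since $F$ and $F'$ are finite, Proposition \ref{single} yields $\limsup_n\rho(\cW_n,\cX)\le2^{-L}$. Let $L\to\infty$.
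\end{proof}

{\it Remark:} Tightness of the family $(\cW_n)$, the main step in \cite{MRV}, is now a consequence. By Le Cam's theorem \cite[Theorem 11.5.3]{Du}, a sequence of tight laws on a metric space which converges weakly to a tight law is uniformly tight.

\end{document}
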